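\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,eucal,tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\K}{\mathbb K}
\newcommand{\one}{\mathbf 1}
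\newcommand{\PR}{\mathcal P\mathrm r}
\newcommand{\PrL}{\PR^{\mathrm L}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Cp}{\mathrm{Cat}^{\mathrm{perf}}}
\newcommand{\Cs}{\mathrm{Cat}^{\mathrm{sat}}}
\newcommand{\MOT}{\mathbb M\mathrm{ot}}
\newcommand{\Ms}{\mathrm{Mot}^{\mathrm{sat}}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\chp}{\mathrm{ch}^{\mathrm{pre}}}
\newcommand{\dual}{\mathrm{dual}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Up}{\mathrm{Up}}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
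\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Diagrams of categories, base change, and the categorified Chern character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hoyois, Scherotzke, and Sibilla that the categorified Chern character of To\"en and Vezzosi is a symmetric monoidal functor on noncommutative motives, and that the secondary Chern character descends to secondary $K$-theory. A diagram of dualizable $\cV$-linear categories indexed by a poset $I$ determines a single dualizable module over $\Fun(I,\cV)$, and the ordinary trace of an automorphism of that module is an $I$-indexed diagram in $\cV$. The functoriality and the continuity of the Chern character thus become instances of base change. The proof uses neither lax transfors nor $(\infty,2)$-categories.
\end{abstract}

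\maketitle
{\small\tableofcontents}

\section{Introduction}

In this paper we give a simpler proof of the main theorem of Hoyois, Scherotzke, and Sibilla \cite{HSS}, together with its applications to $K$-theory and secondary $K$-theory. We first recall the statements, and then explain how the argument differs from earlier ones.

\subsection{The categorified Chern character}

A perfect complex on a derived stack $X$ acquires a monodromy automorphism on the free loop stack $\cL X$. To\"en and Vezzosi \cite{TV} proved that the trace of this automorphism is invariant under rotation of loops. They applied the same construction to sheaves of stable categories, and then iterated it, obtaining three \emph{Chern pre-characters}
\begin{align}
\iota_0\Perf(X)&\to\Omega^\infty\cO(\cL X)^{hS^1},\label{eq:TV1}\\
\iota_0\Cp(X)&\to\iota_0\QCoh^{S^1}(\cL X),\label{eq:TV2}\\
\iota_0\Cs(X)&\to\Omega^\infty\cO(\cL^2X)^{h(S^1\times S^1)}.\label{eq:TV3}
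\end{align}
These are maps of spaces, so they say nothing about noninvertible morphisms or exact sequences. The following two theorems of \cite[\S6]{HSS} supply this information. In both, $X$ is a Tannakian prestack over an arbitrary Tannakian affine base. This setting includes derived and spectral stacks and is recalled in \S\ref{sub:tannakian}.

\begin{theorem}[see Theorem \ref{thm:main} and Corollary \ref{cor:motives}]\label{thm:A}
The map \eqref{eq:TV2} extends to a symmetric monoidal functor
\[
\chp\colon\Cp(X)\to\QCoh^{S^1}(\cL X),
\]
natural in $X$, which preserves zero objects and takes exact sequences to cofiber sequences. It induces exact symmetric monoidal functors on noncommutative motives
\[
\MOT(\Perf(X))\to\QCoh^{S^1}(\cL X)
\quad\text{and}\quad
\Ms(X)\to\Perf^{S^1}(\cL X),
\]
the first of which preserves colimits.
\end{theorem}

\begin{theorem}[see Theorems \ref{thm:K} and \ref{thm:K2}]\label{thm:B}
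The maps \eqref{eq:TV1} and \eqref{eq:TV3} are refined by morphisms of $E_\infty$-ring spectra, natural in $X$,
\[
\K(X)\to\cO(\cL X)^{hS^1}
\quad\text{and}\quad
\K^{(2)}(X)\to\cO(\cL^2X)^{h(S^1\times S^1)}.
\]
\end{theorem}

Here ``refined'' means that the composite with the canonical map from the space of objects is homotopic to the pre-character, naturally in $X$ and as a map of multiplicative $E_\infty$-monoids.

\subsection{Traces of diagrams}

The main difficulty is to make the trace coherently functorial. In \cite{HSS} this is done by constructing a symmetric monoidal $(\infty,2)$-category of linear categories and taking traces in its lax diagram categories. These are provided by the theory of Johnson-Freyd and Scheimbauer \cite{JFS}, and a combinatorial argument with computads identifies the endomorphisms of their units. Later treatments, such as \cite{HSSS} and \cite[\S2]{CCRY}, rest on the same construction.

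We change the coefficients instead. Let $\cV$ be a presentably symmetric monoidal category and $I$ a poset, and give $\cV^I=\Fun(I,\cV)$ the pointwise tensor product. To a diagram $A$ of dualizable $\cV$-modules and internal left adjoints we attach a dualizable $\cV^I$-module $\Gamma(A)$. An automorphism of $A$ then has a trace in the ordinary sense, and this trace is an object of $\cV^I$. Letting $I$ run through the simplices $[n]$ gives a map of complete Segal spaces, that is, a functor. It is multiplicative and $S^1$-invariant because the trace of To\"en and Vezzosi is. No coherences have to be checked for $\Gamma$, since it is specified by a family of idempotents, and idempotents form a poset.

The remaining properties come from other choices of $I$. Base change along $\cV^I\to\cV^{I^\triangleright}$ shows that the trace preserves filtered colimits, and the case $I=[1]\times[1]$ gives the localization theorem. Thus we do not need the cyclic bar construction. We also deduce Theorem \ref{thm:B} without computing mapping spectra in relative motives.

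Several ingredients are borrowed. Obtaining functoriality by taking traces in an auxiliary symmetric monoidal category is the strategy of \cite{HSS}, made explicit in \cite{CCRY}. Regarding a sheaf of categories as a module over a category of sheaves is the idea of $1$-affineness \cite{Ga}; for locales it was developed by Martini and Wolf \cite{MW}. Lemma \ref{lem:discrete} is a variant of Aoki's sheaves--spectrum adjunction \cite{Aoki}. In the localization theorem we move all traces to the middle term of the sequence, as in \cite{BM} and \cite[\S3]{HSS}. Our contribution is to use modules over $\cV^I$ in place of lax diagram categories.

\subsection{The structure of the paper}

Section \ref{sec:prelim} collects standard facts on dualizable modules. We construct $\Gamma$ in Section \ref{sec:Gamma} and the trace functor in Section \ref{sec:trace}. Section \ref{sec:chern} deduces Theorems \ref{thm:A} and \ref{thm:B}.

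Apart from general $\infty$-category theory, there are two inputs. One is the circle invariance of the trace (Theorem \ref{thm:TV}), which is needed to define \eqref{eq:TV1}--\eqref{eq:TV3} in the first place. The other, needed only for Theorem \ref{thm:B}, is the corepresentability of $K$-theory in absolute motives (Theorem \ref{thm:BGT}). From \cite{HSS} we take only definitions. That paper also proves results on traces in arbitrary $(\infty,n)$-categories and on mapping spectra of relative motives, which we neither use nor reprove.

\subsection{Terminology and notation}

Categories are $\infty$-categories, and posets are small. We write $\cS$ for the category of spaces, $\cP(\cD)$ for presheaves of spaces, $\iota_0\cD$ for the space of objects, and $\Omega\cD$ for $\Map(\one,\one)$. Mapping spectra are denoted by $\map$. The category $\Cp$ consists of small idempotent complete stable categories, and $\Cp(\cC)$ is the category of $\cC$-modules in it. A symmetric monoidal category is \emph{rigid} if all its objects are dualizable. A sequence in $\Cp(\cC)$ is \emph{exact} if it is a cofiber sequence whose first map is fully faithful. We pass to a larger universe when necessary.

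\section{Preliminaries on linear categories}\label{sec:prelim}

\subsection{Dualizable modules}

For $\cW\in\CAlg(\PrL)$, let $\PR_\cW$ be the closed symmetric monoidal category of $\cW$-modules in $\PrL$. Its colimits are computed in $\PrL$, and its internal Hom $\Hom_\cW(M,N)$ is the category of colimit-preserving $\cW$-linear functors. Base change, and tensoring with a fixed module, induce colimit-preserving functors on these Hom categories, compatibly with composition. In particular they preserve adjunctions.

A morphism $\phi$ in $\PR_\cW$ is an \emph{internal left adjoint} if its right adjoint $\phi^r$ preserves colimits and the projection maps $w\otimes\phi^r(-)\to\phi^r(w\otimes-)$ are equivalences. Dualizable modules and internal left adjoints form a symmetric monoidal subcategory $\PR_\cW^\dual\subset\PR_\cW$, which is preserved by base change. The next lemma is well known \cite{GR,Ramzi}; we include a proof.

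\begin{lemma}\label{lem:colim}
The category $\PR_\cW^\dual$ has small colimits, and its inclusion into $\PR_\cW$ preserves them.
\end{lemma}

\begin{proof}
Let $M$ be the colimit in $\PR_\cW$ of a diagram $(M_k)$ in $\PR^\dual_\cW$, with insertions $q_k$. Then $M$ is the limit of the $M_k$ along the right adjoints of the transition maps, with projections $q_k^r$ \cite[5.5.3.18]{HTT}. These right adjoints preserve colimits and satisfy the projection formula. Hence so do the $q_k^r$, because adjointability of squares passes to limits \cite[4.7.4.18]{HA}. The $q_k^r$ are jointly conservative, so a map $u\colon M\to N$ is an internal left adjoint if and only if every $uq_k$ is.

It remains to show that $M$ is dualizable. Small coproducts and products agree in $\PR_\cW$, so $P=\coprod_kM_k$ is dualizable. The map $q\colon P\to M$ is an internal left adjoint whose image generates $M$ under colimits. Write $M^*=\Hom_\cW(M,\cW)$ and, for any $N$, consider the square
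\[
\begin{tikzcd}
M^*\otimes_\cW N\ar[r]\ar[d,"q^*\otimes N"']&\Hom_\cW(M,N)\ar[d,"q^*"]\\
P^*\otimes_\cW N\ar[r,"\simeq"]&\Hom_\cW(P,N).
\end{tikzcd}
\]
The vertical functors preserve colimits. They have left adjoints induced by $q^r$, which commute with the horizontal functors compatibly with the units. The right vertical functor is conservative. For $N=\cW$ this says that the image of $P^*\to M^*$ generates under colimits. The same is then true after tensoring with $N$, so the left vertical functor is conservative as well. By Barr--Beck \cite[4.7.3.16]{HA} the top functor is an equivalence. As $N$ is arbitrary, $M$ is dualizable.
\end{proof}

\begin{definition}
Let $\cW$ be stable. A sequence $A_1\xrightarrow{\iota}A_2\xrightarrow{\pi}A_3$ in $\PR_\cW^\dual$ is a \emph{localization sequence} if $\pi\iota\simeq0$, the functors $\iota$ and $\pi^r$ are fully faithful, and $\iota\iota^r\to\id\to\pi^r\pi$ is a cofiber sequence.
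\end{definition}

The last condition is unambiguous, since $\Map(\iota\iota^r,\pi^r\pi)\simeq\Map(\pi\iota\iota^r,\pi)$ is contractible.

\begin{lemma}\label{lem:Ind}
For rigid $\cC\in\CAlg(\Cp)$, ind-completion is a colimit-preserving symmetric monoidal functor $\Cp(\cC)\to\PR^\dual_{\Ind(\cC)}$, natural in $\cC$. A sequence is exact if and only if its image is a localization sequence. In particular, base change and tensoring with an object preserve exact sequences.
\end{lemma}

\begin{proof}
The functor $\Ind\colon\Cp\to\PR_\Sp$ is symmetric monoidal, preserves colimits, and takes values in dualizable objects \cite[\S3]{BGT}. Pass to modules over $\cC$. The right adjoint of any $\Ind(\phi)$ preserves colimits. Its projection map is invertible for dualizable $w$, hence for all $w\in\Ind(\cC)$. The bar resolution writes $\Ind(A)$ as a colimit, along such functors, of the dualizable modules $\Ind(\cC)\otimes\Ind(\cC^{\otimes n}\otimes A)$. So $\Ind(A)$ is dualizable by Lemma \ref{lem:colim}.

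A sequence is exact if and only if, after ind-completion, $\iota$ is fully faithful with cofiber $\pi$. By \cite[5.5.3.18]{HTT}, the latter means that $\pi^r$ is an equivalence onto $\ker\iota^r$. For fully faithful $\iota$, the cofiber of $\iota\iota^r\to\id$ is the localization onto $\ker\iota^r$. This proves the second assertion, and the third follows.
\end{proof}

\subsection{The circle-invariant trace}

For a symmetric monoidal category $\cD$, let $\Lambda\cD$ be the space of maps from $S^1=B\mathbb Z$ to the space of dualizable objects of $\cD$. Its points are pairs $(x,a)$ consisting of a dualizable object and an automorphism. The circle acts on $\Lambda\cD$ by rotation.

\begin{theorem}[{\cite[Th\'eor\`eme 2.18]{TV}}]\label{thm:TV}
Among transformations $\Lambda\cD\to\Omega\cD$ natural in $\cD$, those that send every $(x,a)$ into the component of the trace of $a$ form a contractible space.
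\end{theorem}

Hence this transformation has a unique $S^1$-invariant refinement. Both functors preserve finite products and the category of symmetric monoidal categories is semiadditive, so it also lifts uniquely to $E_\infty$-monoids \cite[\S2]{GGN}. We write $\tr$ for the resulting invariant and multiplicative transformation. Taking $\cD=\PR_\cW$, we obtain
\[
\tr\colon\Lambda\PR_\cW\to\Omega\PR_\cW\simeq\iota_0\cW,
\]
naturally in $\cW$.

For a fixed dualizable module $M$, the trace is defined on all endomorphisms, as the evaluation functor $\tr\colon\End_\cW(M)\simeq M^\vee\otimes_\cW M\to\cW$. This functor preserves colimits and commutes with base change. We also have the usual cyclicity equivalence $\tr(uv)\simeq\tr(vu)$, which is compatible with base change.

\section{Diagrams of categories as modules}\label{sec:Gamma}

Let $\cK$ be the category of possibly large symmetric monoidal categories with small colimits, preserved by the tensor product in each variable, and colimit-preserving symmetric monoidal functors. Its coproduct is Lurie's tensor product, and $\cW\mapsto\PR_\cW$ is a functor $\CAlg(\PrL)\to\cK$ \cite[\S\S4.5.3, 4.8.1]{HA}. For a poset $I$ and $\cD\in\cK$, we have
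\[
\cS^I\otimes\cD\simeq\cD^I
\]
in $\cK$, naturally in $I$ and $\cD$, where functor categories carry the pointwise tensor product.

A \emph{coidempotent} of $\cD$ is a map $e\to\one$ such that $e\otimes e\to e$ is an equivalence. Coidempotents form a poset with meet $\otimes$. They are the subterminal objects among cocommutative coalgebras (the dual of \cite[4.8.2.9]{HA}; see \cite[\S2]{Aoki}). The coidempotents of $\cS^I$ are the indicator functors $e_U$, where $U$ belongs to the lattice $\Up(I)$ of upward closed subsets. For $U=I_{\geq i}$ we obtain the corepresentable functor $e_i$. In general $e_U\simeq\colim_{i\in U^\op}e_i$.

\begin{lemma}\label{lem:discrete}
For $\cD\in\cK$, the space $\Map_\cK(\cS^I,\cD)$ is discrete. It is the set of maps $d$ from $\Up(I)$ to the coidempotents of $\cD$ that preserve finite meets and for which
\begin{equation}\label{eq:descent}
\colim_{i\in U^\op}d(I_{\geq i})\to d(U)
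\end{equation}
is an equivalence for every $U$. The functor corresponding to $d$ sends $e_U$ to $d(U)$.
\end{lemma}

\begin{proof}
By the universal property of Day convolution, a map $\cP(\Up(I))\to\cD$ in $\cK$ is a symmetric monoidal functor $(\Up(I),\cap)\to\cD$. Since the source is cartesian, this is a functor to cocommutative coalgebras preserving finite products. It necessarily takes values in subterminal objects. Such functors therefore form the set of maps $d$ preserving finite meets.

Let $\kappa\colon I^\op\to\Up(I)$ be the embedding $i\mapsto I_{\geq i}$. The restriction $\kappa^*\colon\cP(\Up(I))\to\cS^I$ is a map in $\cK$ with a fully faithful left adjoint $\kappa_!$. It is thus the symmetric monoidal localization at the counit $\kappa_!\kappa^*\to\id$ \cite[4.1.7.4]{HA}. A colimit-preserving functor inverts the counit if and only if it does so on representables, which is condition \eqref{eq:descent}.
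\end{proof}

For a coidempotent $e$ of $\cW\in\CAlg(\PrL)$ and $M\in\PR_\cW$, let $eM\subset M$ consist of the objects $m$ for which $e\otimes m\to m$ is an equivalence. The inclusion $e\cW\subset\cW$ is a fully faithful internal left adjoint with right adjoint $e\otimes-$. In particular $e\cW$ is a retract of $\cW$, and hence dualizable. Tensoring this adjunction with $M$ gives
\begin{equation}\label{eq:eM}
e\cW\otimes_\cW M\simeq eM.
\end{equation}
Consequently $e\mapsto e\cW$ takes coidempotents of $\cW$ to coidempotents of $\PR_\cW$, preserves finite meets, and commutes with base change.

Let $\cT\subset\CAlg(\PrL)$ be the full subcategory on the categories $\cS^I$, for $I$ a poset.

\begin{proposition}\label{prop:gamma}
There is a unique map $\gamma\colon T\to\PR_T$ in $\cK$, natural in $T\in\cT$, that sends each coidempotent $e$ to $eT$.
\end{proposition}

\begin{proof}
For $T=\cS^I$, apply Lemma \ref{lem:discrete} to $d(U)=e_UT=T_{/e_U}$. On passing to right adjoints, \eqref{eq:descent} becomes the functor $T_{/e_U}\to\lim_iT_{/e_i}$. This is an equivalence by descent in the topos $T$ \cite[6.1.3.9]{HTT}.

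The space of natural transformations is the end of the spaces $\Map_\cK(T,\PR_{T'})$, which are discrete. So it suffices to check naturality for one morphism $f\colon T\to T'$ at a time, and on coidempotents. There it is the equivalence $eT\otimes_TT'\simeq f(e)T'$ of \eqref{eq:eM}.
\end{proof}

Now let $\cV\in\CAlg(\PrL)$. Since $\otimes$ is the coproduct in $\cK$, the maps $T\xrightarrow{\gamma}\PR_T\to\PR_{T\otimes\cV}$ and $\PR_\cV\to\PR_{T\otimes\cV}$ combine to a map $T\otimes\PR_\cV\to\PR_{T\otimes\cV}$.

\begin{definition}
For $T=\cS^I$, we denote this map by
\[
\Gamma\colon\Fun(I,\PR_\cV)\to\PR_{\cV^I}.
\]
\end{definition}

By construction, $\Gamma$ is symmetric monoidal and preserves colimits. It is natural in $\cV$ and in $\cS^I\in\cT$, and in particular in $I$. It is the identity when $I$ is a point.

We call base change along the evaluation $\cV^I\to\cV$ at $i$ the \emph{stalk} at $i$. Naturality for $\{i\}\to I$ shows that the stalk of $\Gamma(A)$ is $A_i$. Naturality for $I\to *$ shows that $\Gamma$ sends the constant diagram on $B$ to $\cV^I\otimes_\cV B$.

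\begin{proposition}\label{prop:dualizable}
The functor $\Gamma$ restricts to $\Fun(I,\PR_\cV^\dual)\to\PR_{\cV^I}^\dual$.
\end{proposition}

\begin{proof}
Every diagram $A$ is naturally the coend $\colim_{i\leq j}e_j\otimes A_i$, a colimit over the twisted arrow poset of $I$. Hence
\[
\Gamma(A)\simeq\colim_{i\leq j}\;e_j\cV^I\otimes_\cV A_i.
\]
If $A$ lies in $\PR_\cV^\dual$, every term is a dualizable $\cV^I$-module. Every transition map is an internal left adjoint, being the tensor product of an inclusion $e_j\cV^I\subset e_{j'}\cV^I$ with a transition map of $A$. A morphism of diagrams in $\PR^\dual_\cV$ induces an internal left adjoint on each term. We conclude by Lemma \ref{lem:colim}.
\end{proof}

\begin{remark}
For $I=[1]$ and a morphism $\phi\colon A_0\to A_1$, the coend is the category of triples $(a_0,a_1,\phi(a_0)\to a_1)$. This is why we think of $\Gamma$ as a category of sections. We will not need this description.
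\end{remark}

\section{The trace as a symmetric monoidal functor}\label{sec:trace}

\subsection{Construction and continuity}

Put $\Aut_\cV=\Fun(S^1,\PR_\cV^\dual)$. An object is a dualizable module with an automorphism. A morphism $(A,f)\to(B,g)$ is an internal left adjoint $\phi$ together with an equivalence $\alpha\colon\phi f\simeq g\phi$. By Proposition \ref{prop:dualizable}, for every poset $I$ we have a map
\begin{equation}\label{eq:key}
\Map(I,\Aut_\cV)\simeq\Map\bigl(S^1,\Map(I,\PR_\cV^\dual)\bigr)
\xrightarrow{\ \Gamma\ }\Lambda\PR_{\cV^I}
\xrightarrow{\ \tr\ }\iota_0(\cV^I)=\Map(I,\cV).
\end{equation}

\begin{theorem}\label{thm:trace}
There is an $S^1$-invariant symmetric monoidal functor $\Tr\colon\Aut_\cV\to\cV$, natural in $\cV\in\CAlg(\PrL)$, such that \eqref{eq:key} is composition with $\Tr$ for every poset $I$. On spaces of objects it is $\tr$.
\end{theorem}

\begin{proof}
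The map \eqref{eq:key} is an $S^1$-invariant map of $E_\infty$-monoids, natural in $I$ and $\cV$. The Rezk nerve $\cD\mapsto\Map([\bullet],\cD)$ is fully faithful and preserves products \cite{JT}. Restricting \eqref{eq:key} to $I=[n]$ therefore defines $\Tr$ with all the stated structure. The description for general $I$ follows from naturality, since $\Map(I,\cV)\simeq\lim_{[n]\to I}\Map([n],\cV)$. The last assertion is the case $I=[0]$.
\end{proof}

\begin{proposition}\label{prop:filtered}
The functor $\Tr$ preserves filtered colimits.
\end{proposition}

\begin{proof}
We may assume that the index category is a directed poset $I$ \cite[\S5.3.1]{HTT}. The left Kan extension $L\colon\cS^I\to\cS^{I^\triangleright}$ preserves finite products, so it is a morphism in $\cT$. For any $\cD\in\cK$, the functor $L\otimes\cD$ is left adjoint to restriction, and hence sends a diagram to its colimit cone.

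Let $\bar A$ be the colimit cone of $A\colon I\to\Aut_\cV$. By Lemma \ref{lem:colim} and the naturality of $\Gamma$ for $L$, the module $\Gamma(\bar A)$ with its automorphism is the base change of $\Gamma(A)$ along $L\otimes\cV$. Traces commute with base change, so $\Tr\circ\bar A\simeq(L\otimes\cV)(\Tr\circ A)$. This is a colimit cone.
\end{proof}

\subsection{A localization theorem}

Suppose that $\cV$ is stable. Then $\Tr(0)\simeq0$, since $\tr\colon\End_\cV(0)\to\cV$ preserves zero objects. A sequence in $\Aut_\cV$ with zero composite extends uniquely to a square with $0$ in the remaining corner. Its image under $\Tr$ thus comes with a nullhomotopy.

\begin{theorem}\label{thm:localization}
Let $(A_1,f_1)\xrightarrow{\iota}(A_2,f_2)\xrightarrow{\pi}(A_3,f_3)$ be a sequence in $\Aut_\cV$ whose underlying sequence is a localization sequence. Then
\[
\Tr(A_1,f_1)\to\Tr(A_2,f_2)\to\Tr(A_3,f_3)
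\]
is a cofiber sequence.
\end{theorem}

\begin{proof}
Let $I=[1]\times[1]$, and let $Q\colon I\to\Aut_\cV$ be the square just described, with top row $\iota$. The inequalities $(0,1)\geq(0,b)\leq(a,b)$ in $I$ induce morphisms of squares in $\Aut_\cV$
\[
\begin{pmatrix}A_2&A_2\\A_2&A_2\end{pmatrix}
\longleftarrow
\begin{pmatrix}A_1&A_2\\A_1&A_2\end{pmatrix}
\longrightarrow
\begin{pmatrix}A_1&A_2\\0&A_3\end{pmatrix}=Q,
\]
where the left square is constant. Applying $\Gamma$, we obtain morphisms
\[
(N,G)\xleftarrow{\ u\ }(P,H)\xrightarrow{\ v\ }(M,F)
\]
in $\Aut_{\cV^I}$, with $(N,G)=\cV^I\otimes_\cV(A_2,f_2)$. We must show that $\tr(F)=\Tr\circ Q$ is a pushout square.

The stalks of $u$ are fully faithful, and the stalks of $v$ have fully faithful right adjoints. So the maps $\id\to u^ru$ and $vv^r\to\id$ are equivalences on stalks. Traces commute with stalks, so these maps induce equivalences in $\cV^I$ when inserted in a trace. Using also cyclicity, $Fv\simeq vH$, and $uH\simeq Gu$, we find
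\[
\tr(F)\simeq\tr(Fvv^r)\simeq\tr(Hv^rv)\simeq\tr(u^ruHv^rv)\simeq\tr(GE),
\qquad\text{where }E=uv^rvu^r.
\]

Since $N$ is obtained by base change from $A_2$, we have
\[
\End_{\cV^I}(N)\simeq\cS^I\otimes(A_2^\vee\otimes_\cV A_2)\simeq\End_\cV(A_2)^I.
\]
Under this equivalence, stalks are the values at the vertices, and $\tr(G\circ-)$ is the exact functor $\tr(f_2\circ-)$ applied pointwise. It is therefore enough to show that $E$ is a pushout square in $\End_\cV(A_2)$.

Consider the maps $\id\leftarrow uu^r\to E$ given by the counit of $u$ and the unit of $v$. They are morphisms of squares
\[
\begin{pmatrix}\id&\id\\\id&\id\end{pmatrix}
\longleftarrow
\begin{pmatrix}\iota\iota^r&\id\\\iota\iota^r&\id\end{pmatrix}
\longrightarrow
\begin{pmatrix}\iota\iota^r&\id\\0&\pi^r\pi\end{pmatrix}=E,
\]
whose components are the counits and units of the stalks. The left square is constant. So the top edge of the middle square is the counit of $\iota$, and its right edge is the identity. The second morphism then shows that the top edge of $E$ is the counit of $\iota$ and that its right edge is the unit of $\pi$. Their composite has a unique nullhomotopy, so $E$ is a pushout square by the definition of a localization sequence.
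\end{proof}

\subsection{Endomorphisms of the unit}

To compare with \eqref{eq:TV1}, we need to know what $\Tr$ does to a morphism. For $(\phi,\alpha)\colon(A,f)\to(B,g)$ in $\Aut_\cV$, let $\tau(\phi)$ be the familiar composite
\[
\tr(f)\to\tr(\phi^r\phi f)\simeq\tr(\phi f\phi^r)\xrightarrow{\ \alpha\ }\tr(g\phi\phi^r)\to\tr(g).
\]
It commutes with base change, and it is the identity when $\phi$ is.

\begin{lemma}\label{lem:formula}
The morphism $\Tr(\phi)$ is homotopic to $\tau(\phi)$.
\end{lemma}

\begin{proof}
Let $u\colon\phi\to\id_{(B,g)}$ be the morphism in $\Fun([1],\Aut_\cV)$ with components $\phi$ and $\id$. Then $\tau(\Gamma u)$ is a morphism in $\cV^{[1]}$ from $\Tr(\phi)$ to $\id_{\tr(g)}$. Its stalks are $\tau(\phi)$ and the identity, so it is the required homotopy.
\end{proof}

If $x\in\cV$ is dualizable, then $x^\vee\otimes-$ is an endomorphism of the unit of $\PR_\cV^\dual$. Taking free loops and applying $\Tr$, we obtain a natural $S^1$-invariant map of $E_\infty$-monoids
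\[
\theta\colon\Lambda\cV\to\Omega\Aut_\cV\to\Omega\cV.
\]

\begin{proposition}\label{prop:unit}
For rigid $\cC\in\CAlg(\Cp)$, the composite
\[
\Lambda\cC\to\Lambda\Ind(\cC)\xrightarrow{\ \theta\ }\Omega\Ind(\cC)\simeq\Omega\cC
\]
is equivalent to $\tr$ as an $S^1$-invariant map of $E_\infty$-monoids, naturally in $\cC$.
\end{proposition}

\begin{proof}
We first compute $\theta$ on a point, for arbitrary $\cV$. An automorphism $b$ of a dualizable object $y$ determines an endomorphism $(\phi,\alpha)$ of the unit of $\Aut_\cV$, with $\phi=y\otimes-$ and $f=g=\id$. Transport along the generating loop of $S^1$ is the equivalence $b\colon g\phi\to\phi f$, so $\alpha=b^{-1}$. Here cyclicity is the symmetry $y^\vee\otimes y\simeq y\otimes y^\vee$, and Lemma \ref{lem:formula} gives $\Tr(\phi)\simeq\tr(b^{-1})$. Duality sends the loop $(x,a)$ to $(x^\vee,(a^\vee)^{-1})$. Hence $\theta(x,a)\simeq\tr(a^\vee)\simeq\tr(a)$.

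Now let $\cD$ be any small symmetric monoidal category, and take $\cV=\cP(\cD)$ with Day convolution. We obtain an invariant multiplicative map
\[
\Lambda\cD\to\Lambda\cP(\cD)\xrightarrow{\ \theta\ }\Omega\cP(\cD)\simeq\Omega\cD,
\]
natural in $\cD$, which is the trace on components. By Theorem \ref{thm:TV} it is $\tr$, together with all this structure. Take $\cD=\cC$ and apply the naturality of $\theta$ to the canonical functor $\cP(\cC)\to\Ind(\cC)$.
\end{proof}

\begin{remark}
The dual in the definition of $\theta$ compensates for the inverse in $\alpha=b^{-1}$. A similar inversion of loops occurs in \cite[Theorem A]{CCRY}.
\end{remark}

\section{The categorified Chern character}\label{sec:chern}

\subsection{Tannakian prestacks and motives}\label{sub:tannakian}

We recall the definitions of \cite[\S\S5--6]{HSS}. Fix a rigid $\cE\in\CAlg(\Cp)$. The \emph{affines} $\Spec\cC$ form the opposite of the category of rigid commutative $\cE$-algebras in $\Cp$. A \emph{Tannakian prestack} is a small colimit of representable presheaves on affines. For such an $X$, the categories $\Perf(X)$, $\QCoh(X)$, and $\Cp(X)$ are the limits of $\cC$, $\Ind(\cC)$, and $\Cp(\cC)$ over all $\Spec\cC\to X$. We put $\cO(X)=\map_{\QCoh(X)}(\one,\one)$ and $\K(X)=\K(\Perf(X))$, where $\K$ is nonconnective $K$-theory. The full subcategory of dualizable objects in $\Cp(X)$ is denoted by $\Cs(X)$. A sequence in $\Cp(X)$ is \emph{exact} if it is exact on every affine over $X$.

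The free loop stack is $\cL X=X^{S^1}$. We write $\QCoh^{S^1}(\cL X)=\QCoh(\cL X)^{hS^1}$, and similarly for $\Perf$. For $F=\Perf$ or $F=\Cp$, pullback along the evaluation $S^1\times\cL X\to X$ gives the monodromy functor
\[
m\colon F(X)\to\Fun(S^1,F(\cL X)).
\]
It is equivariant for the trivial action on the source and the diagonal action on the target. The pre-characters \eqref{eq:TV1} and \eqref{eq:TV2} are obtained by composing $\iota_0m$ with the limit of the maps $\tr$ over the affines of $\cL X$; for \eqref{eq:TV2}, traces are taken in $\PR_{\Ind(\cC)}$. The map \eqref{eq:TV3} is \eqref{eq:TV2} followed by the $S^1$-fixed points of \eqref{eq:TV1} for $\cL X$.

A functor from $\Cp(\cC)$ to a presentable stable category is a \emph{localizing invariant} if it preserves zero objects and filtered colimits and takes exact sequences to cofiber sequences. The category $\Cp(\cC)$ is compactly generated by the free modules on compact objects of $\Cp$, and its compact objects form a symmetric monoidal subcategory, because this is so for $\Cp$ \cite{BGT,BGT2}. The category of motives $\MOT(\cC)$ is the exact localization of $\Fun(\Cp(\cC)^{\omega,\op},\Sp)$ that forces the stabilized Yoneda functor, extended by filtered colimits, to be a localizing invariant. The localization is accessible. Indeed, it suffices to use the set of exact sequences with compact middle term, as one sees by writing $A_2$ as a filtered colimit of compact objects and pulling back $A_1$. It is compatible with Day convolution by Lemma \ref{lem:Ind}. Thus, by construction, every symmetric monoidal localizing invariant with presentably symmetric monoidal target factors uniquely through a colimit-preserving symmetric monoidal functor on $\MOT(\cC)$.

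Likewise, $\Ms(X)$ is the category of compact objects in the localization of $\Fun(\Cs(X)^\op,\Sp)$ defined by the zero object and the split exact sequences, that is, the exact sequences whose maps have right adjoints in $\Cs(X)$. It is generated as a thick subcategory by the image of $\Cs(X)$. The secondary $K$-theory of $X$ is $\K^{(2)}(X)=\K(\Ms(X))$.

\subsection{Chern characters}

\begin{theorem}\label{thm:main}
The map \eqref{eq:TV2} extends to a symmetric monoidal functor
\[
\chp\colon\Cp(X)\to\QCoh^{S^1}(\cL X),
\]
natural in $X$. It preserves zero objects and filtered colimits, and takes exact sequences to cofiber sequences.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:Ind} and Theorem \ref{thm:trace}, we have $S^1$-invariant symmetric monoidal functors
\[
\Fun(S^1,\Cp(\cC))\to\Aut_{\Ind(\cC)}\xrightarrow{\ \Tr\ }\Ind(\cC),
\]
natural in $\cC$. Their limit over the affines of a prestack $Y$ is an invariant symmetric monoidal functor $\Tr_Y\colon\Fun(S^1,\Cp(Y))\to\QCoh(Y)$, natural in $Y$. Hence $\Tr_{\cL X}\circ m$ is $S^1$-equivariant, and it defines $\chp$. On spaces of objects it is \eqref{eq:TV2}, since there $\Tr$ is $\tr$.

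Colimits in the target are detected by pullback to the affines of $\cL X$, and base change preserves colimits and exact sequences. The remaining assertions therefore follow from Lemma \ref{lem:Ind}, Proposition \ref{prop:filtered}, and Theorem \ref{thm:localization}.
\end{proof}

We also write $\chp$ for the composite of this functor with $\Cp(\Perf(X))\to\Cp(X)$.

\begin{corollary}\label{cor:motives}
The functor $\chp$ induces, naturally in $X$, a colimit-preserving symmetric monoidal functor $\MOT(\Perf(X))\to\QCoh^{S^1}(\cL X)$ and an exact symmetric monoidal functor $\Ms(X)\to\Perf^{S^1}(\cL X)$.
\end{corollary}

\begin{proof}
On $\Cp(\Perf(X))$, the functor $\chp$ is a symmetric monoidal localizing invariant, which gives the first functor. Its restriction to $\Cs(X)$ extends to a colimit-preserving symmetric monoidal functor on presheaves of spectra, which descends to the localization by Theorem \ref{thm:main}. Objects of $\Cs(X)$ go to dualizable objects of $\QCoh^{S^1}(\cL X)$. These form the thick subcategory $\Perf^{S^1}(\cL X)$, which therefore contains the image of $\Ms(X)$.
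\end{proof}

To pass to $K$-theory we use the following result of Blumberg, Gepner, and Tabuada, in which $\cU\colon\Cp\to\MOT(\Sp^\omega)$ is the universal symmetric monoidal localizing invariant.

\begin{theorem}[{\cite[Theorem 9.8]{BGT}, \cite[\S5]{BGT2}}]\label{thm:BGT}
There is an equivalence of lax symmetric monoidal functors $\K(A)\simeq\map(\one,\cU(A))$. Under it, the canonical map $\iota_0A=\Map(\Sp^\omega,A)\to\Omega^\infty\K(A)$ is the one induced by $\cU$.
\end{theorem}

\begin{theorem}\label{thm:K}
The map \eqref{eq:TV1} is refined by a morphism of $E_\infty$-ring spectra $\ch\colon\K(X)\to\cO(\cL X)^{hS^1}$, natural in $X$.
\end{theorem}

\begin{proof}
Put $\cC=\Perf(X)$. The functor $A\mapsto\chp(\cC\otimes A^\op)$ is a symmetric monoidal localizing invariant on $\Cp$, depending naturally on $X$. It therefore factors through $\cU$, and Theorem \ref{thm:BGT} gives a lax symmetric monoidal transformation
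\[
\K(A)\to\map\bigl(\one,\chp(\cC\otimes A^\op)\bigr).
\]
Since $\cC$ is rigid, $(y,x)\mapsto y\otimes x^\vee$ defines a map $\cC\otimes\cC^\op\to\cC$ of commutative algebras in $\Cp(\cC)$. Taking $A=\cC$, we obtain the natural morphism of $E_\infty$-ring spectra
\[
\K(\cC)\to\map\bigl(\one,\chp(\cC\otimes\cC^\op)\bigr)\to\map\bigl(\one,\chp(\cC)\bigr)\simeq\cO(\cL X)^{hS^1}.
\]
Its restriction to $\iota_0\cC$ is obtained by applying $\chp=\Tr_{\cL X}\circ m$ to the endomorphisms $x^\vee\otimes-$ of the unit. On endomorphisms of the unit, the monodromy functor of $\Cp$ is that of $\Perf$, and it commutes with duality. So this restriction is $\iota_0m$ followed by the limit of the maps $\theta$ over the affines of $\cL X$. By Proposition \ref{prop:unit}, it is \eqref{eq:TV1}.
\end{proof}

\subsection{Secondary $K$-theory}

\begin{theorem}\label{thm:K2}
The map \eqref{eq:TV3} is refined by a morphism of $E_\infty$-ring spectra
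\[
\ch^{(2)}\colon\K^{(2)}(X)\to\cO(\cL^2X)^{h(S^1\times S^1)},
\]
natural in $X$.
\end{theorem}

\begin{proof}
By naturality, the map of Theorem \ref{thm:K} for the prestack $\cL X$ is equivariant for the rotation action on $\cL X$. Using Corollary \ref{cor:motives}, define $\ch^{(2)}$ as the composite
\[
\K(\Ms(X))\to\K\bigl(\Perf(\cL X)^{hS^1}\bigr)\to\K(\cL X)^{hS^1}\xrightarrow{\ \ch\ }\bigl(\cO(\cL^2X)^{hS^1}\bigr)^{hS^1}.
\]
The transformation $\iota_0\to\Omega^\infty\K$ is natural and multiplicative. By Theorems \ref{thm:main} and \ref{thm:K}, the restriction of $\ch^{(2)}$ to $\iota_0\Cs(X)$ is therefore \eqref{eq:TV2} followed by the fixed points of \eqref{eq:TV1} for $\cL X$. This is \eqref{eq:TV3}.
\end{proof}

\begin{remark}
A derived or spectral prestack $X$ determines a Tannakian prestack by left Kan extension. Its usual free loop stack maps equivariantly to the Tannakian one. Pulling back along this map gives Theorems \ref{thm:A} and \ref{thm:B} with the usual meaning of $\cL X$ and $\cL^2X$.
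\end{remark}

\end{document}
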